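\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.55cm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

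\title{Large sums of unit vectors with complex signs:\\ the sharp bound in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complex form of the problem of large signed sums, also known as the $\ell_1$-polarization problem. We prove that there is an absolute constant $c>0$ such that, whenever $d\le n\le(1+c)d$, all unit vectors $u_1,\ldots,u_n\in\CC^d$ satisfy
\[
 \max_{|z_1|=\cdots=|z_n|=1}\Bigl\|\sum_{j=1}^n z_ju_j\Bigr\|\ge\frac n{\sqrt d}.
\]
The bound is attained for every such pair $(d,n)$, and the extremal configurations are exactly the unit norm tight frames. The proof rests on a dimension-free structure theorem: every complex correlation matrix whose operator norm is close enough to $1$ is a convex combination of correlation matrices of rank one.
\end{abstract}

\section{Introduction}

Let $\TT$ be the unit circle. For unit vectors $u_1,\ldots,u_n\in\CC^d$ put
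\[
 M:=\max_{z\in\TT^n}\Bigl\|\sum_{j=1}^n z_ju_j\Bigr\|^2 .
\]
Independent random phases give $M\ge n$, and orthonormal systems show that nothing more can be said for $n\le d$. For $n>d$ the natural candidates for the smallest value of $M$ are the tight frames, that is, the systems with $\sum_ju_ju_j^*=\frac ndI$. They satisfy $M\le n^2/d$, and the question is whether any configuration can go below this value.

By duality,
\begin{equation}\label{eq:polarization}
 \sqrt M=\max_{\norm v=1}\sum_{j=1}^n|\ip v{u_j}|,
\end{equation}
so minimizing $M$ is the $\ell_1$-polarization problem on the complex sphere. Ambrus and Nietert \cite{AN} studied the $\ell_p$-polarization problems on the real sphere. Tight frames are the minimizers for $p=2$, where the maximum is an eigenvalue. No such spectral formula is available for $p<2$.

For real vectors and real signs, the first dependent case $n=d+1$ goes back to Brugger, Fiedler, Gonz\'alez Merino and Kirschbaum \cite{BFGK} and to a conjecture in \cite{AN}. Pinasco \cite{Pinasco} proved that the smallest squared maximum is $d+2$, and classified the extremizers. Independently, Jiang, Lim and Parvatikar \cite{JLP} deduced the lower bound $2n-d$ for all $n\ge d$ from a theorem of Ball and Prodromou \cite{BP}. Their bound is sharp for $n\le3d/2$, and its extremizers are orthogonal sums of even-dimensional regular simplices and an orthonormal system.

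The argument of \cite{JLP} carries over to phases and gives $M\ge2n-d$, which falls short of $n^2/d$ by $(n-d)^2/d$. Averaging over $v$ in \eqref{eq:polarization} gives $M\ge\frac\pi4\,n^2/d$. We are not aware of an earlier determination of the complex minimum in high dimensions, even for $n=d+1$. The present paper determines it, with all equality cases, when the number of linear relations is at most a fixed proportion of the dimension.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $d\le n\le(1+c)d$ and $u_1,\ldots,u_n\in\CC^d$ are unit vectors, then
\[
 \max_{z\in\TT^n}\Bigl\|\sum_{j=1}^n z_ju_j\Bigr\|^2\ge\frac{n^2}d .
\]
Equality holds if and only if $u_1,\ldots,u_n$ is a tight frame.
\end{theorem}

The main ingredient concerns correlation matrices, that is, positive semidefinite matrices with unit diagonal. Following \cite{Girard}, we call such a matrix \emph{toroidal} if it lies in the convex hull of $\{zz^*:z\in\TT^n\}$. Equivalently, it is the Gram matrix of unimodular functions on a probability space, or its Schur multiplier is a mixed unitary channel \cite{Harris}. The toroidal matrices are known to contain a neighborhood of the identity; see \cite{Kribs}. The next result reaches singular matrices, with nullity up to a fixed proportion of $n$.

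\begin{theorem}\label{thm:toroidal}
There is an absolute constant $c_1>0$ such that every complex correlation matrix $X$, of any order, with $\norm X\le1+c_1$ is toroidal.
\end{theorem}

The constants given by the proof are small, and we have not computed them. Some restriction is necessary, since both theorems fail with the constant $1$; see Section~\ref{sec:models}. The real problem for $n>3d/2$ is not addressed here. Section~\ref{sec:consequences} derives the exact $\ell_p$-polarization constants for $1\le p\le2$ in the range of Theorem~\ref{thm:main}.

The proof begins on the polydisc, where we obtain the complex Ball--Prodromou inequality with a remainder term. We then round points of the polydisc to the torus while preserving linear relations exactly and controlling a quadratic cost. This step uses the solutions of the Kadison--Singer problem \cite{MSS,KLS} and of the Koml\'os conjecture \cite{GFL,KL}. A log-concave random perturbation pays for the rounding, and Theorem~\ref{thm:toroidal} follows. This settles Theorem~\ref{thm:main} when the Gram matrix has no large eigenvalues. For a general configuration with $M\le n^2/d$, we show that the large eigenvalues control the whole deviation from a tight frame. The remainder term then gains more from these eigenvalues than the rounding loses, so there are none.

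Throughout, $\DD$ is the closed unit disc and $\ii$ is the imaginary unit. For a Hermitian matrix $H$ we write $H=H_+-H_-$ and $|H|=H_++H_-$. The operator, trace and Hilbert--Schmidt norms are $\norm\cdot$, $\norm\cdot_1$ and $\norm\cdot_{\mathrm{HS}}$. For an index set $J$, the coordinate projection is $1_J$ and the principal submatrix of $H$ is $H_J$. The letter $C$ denotes absolute constants that may change from line to line.

\section{The extremal configurations}\label{sec:models}

Unit norm tight frames exist for all $n\ge d$. An example is
\[
 u_j=d^{-1/2}\bigl(e^{2\pi\ii jk/n}\bigr)_{k=1}^d,\qquad 1\le j\le n.
\]
The Gram matrix $G=(u_j^*u_k)$ of a tight frame is $n/d$ times an orthogonal projection. Hence
\begin{equation}\label{eq:upper}
 M=\max_{z\in\TT^n}z^*Gz\le\frac{n^2}d .
\end{equation}
By \eqref{eq:polarization} and the Cauchy--Schwarz inequality, equality holds exactly when some unit vector $v$ satisfies $|\ip v{u_j}|^2=1/d$ for all $j$.

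Such a vector need not exist when $n=2d$. The four vectors $(1,0)$ and $3^{-1/2}(1,\sqrt2\,e^{2\pi\ii j/3})$, $j=1,2,3$, form a tight frame of $\CC^2$. They satisfy $|\ip{u_j}{u_k}|^2=1/3$ for $j\ne k$, so the matrices $u_ju_j^*$ are a basis of the Hermitian $2\times2$ matrices. A vector $v$ as above would therefore satisfy $vv^*=I/2$, which is impossible. Thus $M<8$. Since $M$ is additive under orthogonal sums, Theorem~\ref{thm:main} fails for $n=2d$ and every even $d$. The Gram matrix of the four vectors has norm $2$, and it is not toroidal because $\tr G^2=8>M$.

\section{Quadratic forms on the polydisc}\label{sec:polydisc}

For a Hermitian matrix $H$ of order $n$ write
\[
 \Phi(H):=\max_{x\in\DD^n}x^*Hx .
\]
Part (a) of the next lemma is the complex form of the theorem of Ball and Prodromou \cite{BP}; compare \cite[Section~2]{JLP}. We include a proof because it also yields the remainder term in part (b). Shifting the form by a multiple of the identity and counting saturated coordinates is an idea used by Janzer, Tomon and Yip \cite{JTY}.

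\begin{lemma}\label{lem:polydisc}
Let $H$ be Hermitian, and let $\nu(t)$ be the number of its eigenvalues exceeding $t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\Phi(H)\ge\tr H_+$.
\item Suppose that $0<a\le\frac12$, that $H\succeq-2I$, and that $H_{jj}\le a$ for all $j$. Then, for $0<s\le1$,
\[
 \Phi(H)-\tr H_+\ge\frac s{17}\bigl(a\tr(H-2aI)_+-3s\,\nu(a)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(t):=\Phi(H-tI)-\tr(H-tI)_+$ is Lipschitz and vanishes for large $t$. Fix $t>0$ at which both of its terms are differentiable, and put $K=H-tI$. Let $x$ maximize $x^*Kx$ on $\DD^n$, and set
\[
 S:=\{j:|x_j|=1\},\qquad m:=|S|-\nu(t).
\]
Let $P$ be the projection onto the positive spectral subspace $E$ of $K$. Maximality gives $K_{S^c}\preceq0$. Hence $1_S$ is injective on $E$, and $m\ge0$. As $\Phi(H-tI)$ is a maximum of affine functions of $t$, its derivative is $-\norm x^2$. Therefore
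\begin{equation}\label{eq:derivative}
 -g'(t)=\norm x^2-\nu(t)\ge m\ge0 .
\end{equation}
So $g$ is nonincreasing and nonnegative on $[0,\infty)$, which proves (a).

For (b), take $t\in[a,2a]$, so that $K\succeq-3I$ and $K_{jj}\le0$. The first-order conditions say that $(Kx)_j=0$ for $j\notin S$, and $(Kx)_j=\mu_jx_j$ with $\mu_j$ real for $j\in S$. In particular $\Phi(K)=\sum_{j\in S}\mu_j$. Let $j\in S$ and let $w$ be any vector with $1_Sw=e_j$. For small real $\theta$ the point $x+(e^{\ii\theta}-1)x_jw$ lies in $\DD^n$, and the value of the form there is
\[
 \Phi(K)+|e^{\ii\theta}-1|^2\,(w^*Kw-\mu_j).
\]
Thus $w^*Kw\le\mu_j$. Summing over $j$, we obtain $\Phi(K)\ge\tr L^*KL$ for every linear map $L:\CC^S\to\CC^n$ such that $1_SL$ is the identity.

Choose an orthonormal basis $(v_l)$ of $E$ consisting of eigenvectors of $P1_SP$, with eigenvalues $\sigma_l\in(0,1]$. The vectors $\sigma_l^{-1/2}1_Sv_l$ are orthonormal, and $m$ further vectors complete them to an orthonormal basis of $\CC^S$. Let $L$ send the former to $\sigma_l^{-1/2}v_l$ and fix the latter. Since $1/\sigma\ge1+(1-\sigma)$,
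\[
 \Phi(K)\ge\sum_l\frac{v_l^*Kv_l}{\sigma_l}-3m
 \ge\tr K_++\tr(K_+1_{S^c})-3m .
\]
Hence $h:=\tr(K_+1_{S^c})$ satisfies $h\le g(t)+3m$. On the other hand, the diagonal of $K$ is nonpositive and $K_-\preceq3(I-P)$, so
\[
 \tr(K_+1_S)\le\tr(K_-1_S)\le3\tr\bigl((I-P)1_S\bigr)=3m+3\tr(P1_{S^c}).
\]
Separating the eigenvalues of $K$ in $(0,s]$ from the larger ones gives
\[
 \tr(P1_{S^c})\le\frac hs+\nu(t)-\nu(t+s).
\]
Together with \eqref{eq:derivative}, these estimates show that for almost every $t\in[a,2a]$,
\[
 \tr(H-2aI)_+\le\tr K_+\le\frac{4g(0)-15g'(t)}s+3\bigl(\nu(t)-\nu(t+s)\bigr).
\]
Integration over $[a,2a]$ yields $a\tr(H-2aI)_+\le17g(0)/s+3s\,\nu(a)$.
\end{proof}

The two sides of (a) are the support functions of the convex hull of $\{xx^*:x\in\DD^n\}$ and of the set $\{Y:0\preceq Y\preceq I\}$. Consequently,
\begin{equation}\label{eq:realize}
 0\preceq Y\preceq I
 \quad\Longrightarrow\quad
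 Y=\E\,xx^*\ \text{ for a finitely supported random vector }x\in\DD^n .
\end{equation}
Such a random vector necessarily takes its values in the range of $Y$.

\section{Rounding to the torus}\label{sec:rounding}

We use two theorems from discrepancy theory. The first is the Koml\'os conjecture, proved by Guo, Fang and Lu \cite[Theorem~1.1]{GFL}: if $v_j\in\RR^k$ and $\norm{v_j}\le1$, then there are signs $\sigma_j$ with
\begin{equation}\label{eq:komlos}
 \Bigl\|\sum_j\sigma_jv_j\Bigr\|_\infty\le3\sqrt{2\pi}.
\end{equation}
Any absolute constant would serve, such as the one in the elementary proof of Karingula and Lovett \cite{KL}. The second is the form given by Kyng, Luh and Song \cite{KLS} to the theorem of Marcus, Spielman and Srivastava \cite{MSS}: for any finite family $v_j\in\CC^k$ there are signs $\sigma_j$ with
\begin{equation}\label{eq:KS}
 \Bigl\|\sum_j\sigma_jv_jv_j^*\Bigr\|\le4\,\Bigl\|\sum_j\norm{v_j}^2v_jv_j^*\Bigr\|^{1/2}.
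\end{equation}
We record one consequence of each. The repeated halving in (b) is standard; see \cite{NOU}.

\begin{lemma}\label{lem:discrepancy}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $L$ and $N$ be complex matrices with the same number of columns, and let the columns of $L$ have norm at most $\ell$. Some real sign vector $\sigma$ satisfies $\norm{L\sigma}_\infty\le16\ell$ and $\norm{N\sigma}\le16\norm N_{\mathrm{HS}}$.
\item Suppose that $A:=\sum_{j\in J}v_jv_j^*\preceq I$ and $\norm{v_j}^2\le\eta$. If $r$ is a power of two with $r\eta\le1/196$, then $J$ can be partitioned into $r$ possibly empty sets $T$, each satisfying
\[
 \Bigl\|r\sum_{j\in T}v_jv_j^*-A\Bigr\|\le14\sqrt{r\eta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $\re(N^*N)=O^\top DO$ with $O$ orthogonal and $D$ diagonal. For real $\sigma$ we have $\norm{N\sigma}^2\le\norm{O\sigma}_\infty^2\tr D$, and $\tr D=\norm N_{\mathrm{HS}}^2$. Stack the matrices $\ell^{-1}\re L$, $\ell^{-1}\im L$ and $O$, omitting the first two if $\ell=0$. The resulting columns have norm at most $\sqrt2$, and \eqref{eq:komlos} gives the claim.

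For (b), suppose that a partition into $r$ sets has been found. Each of its partial sums has norm at most $2/r$. Splitting each set according to \eqref{eq:KS} gives a partition into $2r$ sets, with error at most $14\sqrt{r\eta}+4\sqrt{2r\eta}\le14\sqrt{2r\eta}$.
\end{proof}

In the following rounding statement, a set $T$ of coordinates is held in reserve. The other coordinates are rounded along chords of the circle, and the reserve cancels the resulting error.

\begin{proposition}\label{prop:rounding}
There are absolute constants $0<\eta_0<10^{-4}$ and $C_0\ge1$ with the following property. Let $(f_j)_{j\in J}$ be a finite family in $\CC^k$, and let $T\subset J$ satisfy
\begin{equation}\label{eq:reserve}
 f_jf_j^*\preceq\eta_0\sum_{l\in T}f_lf_l^*\qquad(j\in J).
\end{equation}
Let $x\in\DD^J$ vanish on $T$, and let $R$ be a positive semidefinite matrix on $\CC^J$. Then there is $\Delta\in\CC^J$ such that
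\[
 \sum_{j\in J}\Delta_jf_j=0,\qquad x+\Delta,\ x-\Delta\in\TT^J,\qquad
 \Delta^*R\Delta\le C_0\sum_{j\in J}R_{jj}(1-|x_j|^2).
\]
\end{proposition}

\begin{proof}
The constants $C$ in this proof do not depend on $\eta_0$, which is taken sufficiently small. By \eqref{eq:reserve}, all the $f_j$ lie in the span of those indexed by $T$. After restricting to this span and applying an invertible linear map, we may assume that
\[
 \sum_{j\in T}f_jf_j^*=I,\qquad \norm{f_j}^2\le\eta_0\quad(j\in J).
\]
Define $V:\CC^T\to\CC^k$ by $Vz=\sum_{j\in T}z_jf_j$, so that $VV^*=I$. Vectors indexed by subsets of $J$ are extended by zero.

For $j\notin T$ choose $\xi_j$ with $|x_j\pm\xi_j|=1$; then $|\xi_j|^2=1-|x_j|^2$. Given signs $\sigma_j$, put
\[
 \Delta':=(\sigma_j\xi_j)_{j\notin T},\qquad
 y:=-V^*\sum_{j\notin T}\sigma_j\xi_jf_j\in\CC^T .
\]
Let $O$ be a unitary matrix such that $OR_TO^*$ is diagonal. Apply Lemma~\ref{lem:discrepancy}(a) to the maps $L\sigma=(y,Oy)$ and $N\sigma=R^{1/2}\Delta'$. The columns of $L$ have norm at most $\sqrt{2\eta_0}$, so the signs can be chosen with
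\begin{equation}\label{eq:firstround}
 \norm y_\infty\le C\sqrt{\eta_0},\qquad
 y^*Ry\le C\tr R_T,\qquad
 \Delta'^*R\Delta'\le C\sum_{j\notin T}R_{jj}(1-|x_j|^2).
\end{equation}
It is now enough to find $z\in\TT^T$ with
\begin{equation}\label{eq:reservegoal}
 Vz=Vy,\qquad \|R^{1/2}(z-y)\|\le C\sqrt{\tr R_T},
\end{equation}
because $\Delta=\Delta'+z$ then has all the required properties.

Regard $\CC^k$ as a real Euclidean space, and consider the rank-one quadratic forms $\alpha_j(w):=(\re w^*f_j)^2$ for $j\in T$. They satisfy $\sum_j(\alpha_j(w)+\alpha_j(\ii w))=\norm w^2$. By \eqref{eq:KS} there are signs $\varepsilon_j$ with $|\sum_j\varepsilon_j\alpha_j(w)|\le4\sqrt{\eta_0}\norm w^2$ for all $w$. Put $\omega_j=1$ if $\varepsilon_j=1$, and $\omega_j=\ii$ otherwise. Then
\[
 \sum_{j\in T}\bigl(\re(\omega_jw^*f_j)\bigr)^2
 =\frac12\norm w^2+\frac12\sum_{j\in T}\varepsilon_j\bigl(\alpha_j(w)-\alpha_j(\ii w)\bigr)
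 \ge\frac14\norm w^2 .
\]
Call $\zeta\in\TT^T$ \emph{admissible} if every $\zeta_j$ is within $1/4$ of $\omega_j$ or of $-\omega_j$. For admissible $\zeta$, the triangle inequality gives
\[
 \sum_{j\in T}\bigl(\re(\zeta_jw^*f_j)\bigr)^2\ge\frac1{16}\norm w^2 .
\]
Write $\zeta\theta$ for the coordinatewise product. The last inequality says that the real linear map $V_\zeta\theta:=V(\zeta\theta)$ on $\RR^T$ satisfies $V_\zeta V_\zeta^\top\succeq I/16$. The projection $\Pi=V_\zeta^\top(V_\zeta V_\zeta^\top)^{-1}V_\zeta$ therefore has columns of norm at most $4\sqrt{\eta_0}$.

Given $a\in[0,\infty)^T$, apply Lemma~\ref{lem:discrepancy}(a) with
\[
 L=\Pi\diag(a),\qquad N=R_T^{1/2}\diag(\zeta)(I-\Pi)\diag(a),
\]
and put $\theta=(I-\Pi)\diag(a)\sigma$. This real vector satisfies
\begin{equation}\label{eq:step}
 V(\zeta\theta)=0,\qquad
 \bigl||\theta_j|-a_j\bigr|\le64\sqrt{\eta_0}\norm a_\infty,\qquad
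 \|R^{1/2}(\zeta\theta)\|\le16\norm a_\infty\sqrt{\tr R_T}.
\end{equation}

We approach the torus by tangential steps, which increase the squared moduli by nearly prescribed amounts, in the spirit of Nash's iteration \cite{Nash}. Let $b_l=10^{-4}4^{-l}$. We construct $z^0,z^1,\ldots\in\CC^T$ with
\begin{equation}\label{eq:induction}
 Vz^l=Vy,\qquad \frac{b_l}2\le1-|z^l_j|^2\le2b_l,\qquad
 \|z^{l+1}-z^l\|_\infty\le2\sqrt{b_l}.
\end{equation}
First use \eqref{eq:step} with $\zeta=\omega$ and $a_j=\sqrt{1-b_0}$, and put $z^0=y+\omega\theta$. By \eqref{eq:firstround}, each $z^0_j$ is within $C\sqrt{\eta_0}$ of one of $\pm\sqrt{1-b_0}\,\omega_j$. For small $\eta_0$, the first two conditions in \eqref{eq:induction} hold for $l=0$, and $z^0_j$ is within $1/100$ of one of $\pm\omega_j$.

Suppose that $z^0,\ldots,z^l$ have been constructed. The steps so far add up to at most $4/100$ in each coordinate, so $\zeta_j:=z^l_j/|z^l_j|$ defines an admissible vector. Use \eqref{eq:step} with
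\[
 a_j^2=1-|z^l_j|^2-b_{l+1}\in[b_l/4,\,2b_l],
\]
and put $z^{l+1}=z^l+\ii\zeta\theta$. Since $|z^{l+1}_j|^2=|z^l_j|^2+\theta_j^2$,
\[
 \bigl|1-|z^{l+1}_j|^2-b_{l+1}\bigr|=|a_j^2-\theta_j^2|\le C\sqrt{\eta_0}\,b_l .
\]
Also $\norm\theta_\infty\le(1+64\sqrt{\eta_0})\sqrt{2b_l}$. Thus \eqref{eq:induction} persists, provided $\eta_0$ is below an absolute constant. The sequence converges to some $z\in\TT^T$, and summing the last bound in \eqref{eq:step} over all steps gives \eqref{eq:reservegoal}.
\end{proof}

We shall also need the cost of setting a reserve aside. Let $P$ be an orthogonal projection and $Q=I-P$. Write $P_{(T)}$ for the projection onto the vectors in the range of $P$ that vanish on $T$. Then
\begin{equation}\label{eq:zeroing}
 \norm{Q1_TQ}\le\frac12
 \quad\Longrightarrow\quad
 0\preceq P-P_{(T)}\preceq2P1_TP .
\end{equation}
Indeed, $P-P_{(T)}$ projects onto the span of the vectors $Pe_j$ with $j\in T$, which is the range of $P1_TP$. Their Gram matrix is $I-Q_T\succeq I/2$, so the nonzero eigenvalues of $P1_TP$ are at least $1/2$.

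\section{Correlation matrices of small norm}\label{sec:toroidal}

The perturbation that pays for the rounding comes from the next lemma. Its proof combines the Brascamp--Lieb variance inequality with the classical Cram\'er--Rao argument.

\begin{lemma}\label{lem:gaussian}
Let $a_1,\ldots,a_m\in\RR^n$ satisfy $\sum_j\norm{a_j}^2a_ja_j^\top\preceq I/80$. There is a symmetric random vector $\theta\in\RR^n$ such that $|\ip{a_j}\theta|\le1$ for all $j$ and $\frac12I\preceq\E\,\theta\theta^\top\preceq I$.
\end{lemma}

\begin{proof}
We may assume that all $a_j$ are nonzero. Let $f(s)=\max(1-s^4,0)^2$ and $\psi=-\log f$. On $(-1,1)$,
\[
 0\le\psi''(s)=\frac{24s^2+8s^6}{f(s)}\le\frac{32s^2}{f(s)} .
\]
Let $\theta$ have density proportional to $e^{-V}$, where $V(\theta)=\frac12\norm\theta^2+\sum_j\psi(\ip{a_j}\theta)$. A probability measure with a log-concave density relative to the standard Gaussian has covariance at most $I$ \cite{BL}. This gives the upper bound.

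Marginals of log-concave functions are log-concave. Hence the density of $\ip{a_j}\theta$ has the form $fh$, with $h$ even and nonincreasing on $[0,\infty)$. Since $\int_0^13s^2f(s)\,ds=32/77$, Chebyshev's integral inequality for the probability measure $3s^2\,ds$ on $[0,1]$ gives
\[
 \E\,\psi''(\ip{a_j}\theta)\le32\int_{-1}^1s^2h(s)\,ds
 \le77\int_{-1}^1s^2f(s)h(s)\,ds\le77\norm{a_j}^2 .
\]
Therefore $\E\nabla^2V\preceq2I$. The function $e^{-V}$ has a Lipschitz gradient, and it decays rapidly together with its first two derivatives. Integration by parts gives
\[
 \E\,\nabla V\nabla V^\top=\E\nabla^2V,\qquad \E\,\theta\nabla V^\top=I .
\]
For a unit vector $w$, the Cauchy--Schwarz inequality now yields $1\le2\,\E\ip w\theta^2$.
\end{proof}

We first treat correlation matrices that are close to a projection.

\begin{proposition}\label{prop:ball}
There is an absolute constant $0<\eta<1/2$ with the following property. Let $P$ be an orthogonal projection on $\CC^n$ with $P_{jj}\ge1-\eta$ for all $j$. Then every correlation matrix $X$ with $X=PXP$ and $\norm{X-P}\le\eta$ is toroidal.
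\end{proposition}

\begin{proof}
In this proof $o(1)$ denotes a quantity that tends to zero with $\eta$, uniformly in all the other data. Let $E$ be the range of $P$, and put $Q=I-P$. By the separation theorem, it suffices to show that
\begin{equation}\label{eq:separation}
 \max_{z\in E\cap\TT^n}z^*Wz\ge\tr WX
\end{equation}
for every Hermitian $W$. Replacing $W$ by $P(W+D)P$, with $D$ real and diagonal, adds $\tr D$ to both sides. Set $\kappa=1/(2+2C_0)$. We may thus assume that $W=PWP$ and that, among all these replacements, $W$ minimizes the coercive convex function
\[
 \kappa\tr W_++(1-\kappa)\tr W_-
 =\max_{0\preceq Y\preceq P}\tr W\bigl(Y-(1-\kappa)P\bigr).
\]
At the minimum, some subgradient is orthogonal to every $PDP$. Hence there is $Y$ with
\begin{equation}\label{eq:subgradient}
 0\preceq Y\preceq P,\qquad \tr WY=\tr W_+,\qquad Y_{jj}=(1-\kappa)P_{jj}.
\end{equation}

We next choose the reserve. Let $r$ be the largest power of two with $2r\eta\le\eta_0$, so that $1/r=o(1)$. Lemma~\ref{lem:discrepancy}(b), applied to the vectors $f_j=Qe_j$, gives a partition into $r$ sets $T$ with
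\[
 \frac1{2r}Q\preceq Q1_TQ\preceq\frac2rQ .
\]
Each of them satisfies \eqref{eq:reserve} and the hypothesis of \eqref{eq:zeroing}. Fix one with $\tr(|W|1_T)\le\norm W_1/r$, and put $P'=P_{(T)}$. By \eqref{eq:zeroing}, $\tr|W|(P-P')\le2\norm W_1/r$. The Cauchy--Schwarz inequality then gives $\norm{(P-P')W}_1\le\sqrt{2/r}\norm W_1$. Consequently,
\begin{equation}\label{eq:compress}
 \norm{W-P'WP'}_1=o(1)\norm W_1,\qquad
 \tr P'W_\pm P'=\tr W_\pm+o(1)\norm W_1 .
\end{equation}
For $j\notin T$ we have $(P1_TP)_{jj}\le P_{jj}-P_{jj}^2\le\eta$, and hence
\begin{equation}\label{eq:rows}
 \norm{(I-P')e_j}^2\le3\eta\qquad(j\notin T).
\end{equation}
By \eqref{eq:realize}, there is a random $x\in\DD^n$ in the range of $P'$ with $\E\,xx^*=P'YP'$. From \eqref{eq:subgradient}--\eqref{eq:rows},
\begin{equation}\label{eq:firststage}
 \E\,x^*Wx=\tr W_++o(1)\norm W_1,\qquad
 \E(1-|x_j|^2)=\kappa+o(1)\quad(j\notin T).
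\end{equation}

We now use the room that $x$ leaves in the polydisc. Given $x$, let $D_x$ be the diagonal matrix with entries $b_j=1-|x_j|$ for $j\notin T$ and $b_j=0$ for $j\in T$. The contraction $(I-P')D_x$ has zero rows on $T$, and its other rows have squared norm at most $3\eta$. Put $\delta=\eta^{1/4}$. Consider the vectors $e_j/5$, together with the real and imaginary parts of these rows divided by $5\delta$. For this family, the sum in Lemma~\ref{lem:gaussian} is at most
\[
 5^{-4}(1+3\eta\delta^{-4})I\preceq I/80.
\]
Dividing the random vector of that lemma by $5$, we obtain a real random vector $\theta$ which, conditionally on $x$, is symmetric and satisfies
\[
 \norm\theta_\infty\le1,\qquad
 \norm{(I-P')D_x\theta}_\infty\le2\delta,\qquad
 \frac1{50}I\preceq\E(\theta\theta^\top\mid x)\preceq I .
\]
Therefore
\[
 y:=\frac{x+P'D_x\theta}{1+2\delta}
\]
lies in $E\cap\DD^n$ and vanishes on $T$. The cross terms between $x$ and $\theta$ have mean zero. Hence $\E(1-|y_j|^2)\le\kappa+o(1)$ for $j\notin T$, and
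\[
 (1+2\delta)^2\,\E\,y^*Wy\ge\E\,x^*Wx
 +\sum_{j\notin T}\E b_j^2\,\Bigl(\frac1{50}(P'W_+P')_{jj}-(P'W_-P')_{jj}\Bigr).
\]
For $j\notin T$ we have $b_j\ge(1-|x_j|^2)/2$ and $b_j^2\le1-|x_j|^2$, so
\[
 \kappa^2/4-o(1)\le\E b_j^2\le\kappa+o(1).
\]
The diagonals of $P'W_\pm P'$ vanish on $T$. Thus \eqref{eq:compress} and \eqref{eq:firststage} give
\[
 \E\,y^*Wy\ge\Bigl(1+\frac{\kappa^2}{200}\Bigr)\tr W_+-\kappa\tr W_--o(1)\norm W_1 .
\]

Finally, apply Proposition~\ref{prop:rounding} to each value of $y$, with $f_j=Qe_j$ and $R=W_-$. Both points $y\pm\Delta$ belong to $E\cap\TT^n$. Averaging the form over them, we find
\[
 \max_{z\in E\cap\TT^n}z^*Wz\ge y^*Wy-C_0\sum_j(W_-)_{jj}(1-|y_j|^2).
\]
The indices in $T$ contribute at most $\norm W_1/r$ to the sum. Taking expectations and using $(1+C_0)\kappa=1/2$, we conclude that
\begin{align*}
 \max_{z\in E\cap\TT^n}z^*Wz
 &\ge\Bigl(1+\frac{\kappa^2}{200}\Bigr)\tr W_+-\frac12\tr W_--o(1)\norm W_1\\
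 &\ge\tr W+\Bigl(\frac{\kappa^2}{200}-o(1)\Bigr)\norm W_1 .
\end{align*}
Since $\tr WX\le\tr W+\eta\norm W_1$, this proves \eqref{eq:separation} for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toroidal}]
Let $\delta=\eta/5$, with $\eta$ as in Proposition~\ref{prop:ball}, and put $c_1=\delta^2$ and $s_0=1-\delta$. Let $X$ be a correlation matrix with $\norm X\le1+\delta^2$. For $0<s\le s_0$, let $P_s$ be its spectral projection for $(s,\infty)$. If $q=1-(P_s)_{jj}$, then
\[
 1=X_{jj}\le(1-\delta)q+(1+\delta^2)(1-q),
\]
so $q\le\delta$. The matrices $Z_s:=s_0P_s+(X-s_0I)_+$ satisfy
\[
 Z_s=P_sZ_sP_s,\qquad\norm{Z_s-P_s}\le\delta,\qquad
 X=\frac1{s_0}\int_0^{s_0}Z_s\,ds .
\]
Only their diagonals remain to be corrected. The vectors $h_s:=(1-(Z_s)_{jj})_j$ satisfy $\norm{h_s}_\infty\le2\delta$ and have mean zero in $s$.

Let $P=P_{s_0}$, and let $\Psi$ send $h\in\RR^n$ to the diagonal of $P\diag(h)P$. The matrix of $\Psi$ is $(|P_{jk}|^2)$. Its diagonal entries lie in $[1-2\delta,1]$ and its off-diagonal row sums are at most $\delta$. Thus, as an operator on $\ell_\infty^n$, $\Psi$ is within $3\delta$ of the identity, and its inverse has norm at most $2$. The matrices
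\[
 X_s:=Z_s+P\diag(\Psi^{-1}h_s)P
\]
have unit diagonal and satisfy $X_s=P_sX_sP_s$ and $\norm{X_s-P_s}\le5\delta=\eta$. In particular they are positive semidefinite. They are toroidal by Proposition~\ref{prop:ball}, and their mean is $X$.
\end{proof}

\section{The sharp lower bound and the equality cases}\label{sec:lower}

We now prove Theorem~\ref{thm:main}. Let $G$ be the Gram matrix of $u_1,\ldots,u_n$, and let $\lambda=n/d\in[1,1+c]$. We assume that
\begin{equation}\label{eq:assumption}
 M\le\frac{n^2}d
\end{equation}
and show that equality holds and the frame is tight. Together with \eqref{eq:upper}, this proves the theorem. All constants $C$ below are independent of $c$, which is taken sufficiently small.

Put $t=c_1/5$ and $a=t/4$. By Theorem~\ref{thm:toroidal},
\begin{equation}\label{eq:test}
 M\ge\tr GX\qquad\text{for every correlation matrix $X$ with }\norm X\le1+5t .
\end{equation}
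We measure the large eigenvalues of $G$ by
\[
 \beta:=\tr\bigl(G-(1+t)I\bigr)_+ .
\]
If $\beta=0$, we may take $X=G$ in \eqref{eq:test}. This gives
\[
 M\ge\tr G^2=\frac{n^2}d+\Bigl\|\sum_ju_ju_j^*-\lambda I\Bigr\|_{\mathrm{HS}}^2,
\]
and both conclusions follow. The rest of the section proves that $\beta=0$.

\subsection*{A nearly tight rescaling}

For a diagonal matrix $\Lambda\succeq I$ with entries $\Lambda_j$, write
\[
 \Lambda^{-1/2}G\Lambda^{-1/2}=P_\Lambda+W_\Lambda,
\]
where $P_\Lambda$ is the projection onto the range of the left-hand side. The rank of $G$ is at most $d$, so $\tr W_\Lambda\ge\sum_j\Lambda_j^{-1}-d$. Since $2\lambda n-\lambda^2d=n^2/d$, it follows that
\begin{equation}\label{eq:accounting}
 \tr\Lambda+\lambda^2\tr W_\Lambda\ge\frac{n^2}d+\sum_j\frac{(\Lambda_j-\lambda)^2}{\Lambda_j}.
\end{equation}

We apply \eqref{eq:test} to a mixture of two correlation matrices. For the first, let $N=(G-(1+t)I)_+$ and $J_0=\{j:N_{jj}\le t\}$, and put $A=1_{J_0}(G-N)1_{J_0}$. This matrix is positive semidefinite and has rank at most $d$. As $|J_0^c|\le\beta/t$, its trace is at least $n-\beta-\beta/t$. Let $X_0$ be obtained from $A$ by raising all diagonal entries to $1$. Then $\norm{X_0}\le1+2t$, and
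\begin{equation}\label{eq:X0}
 \tr GX_0\ge\tr(G-N)A=\tr A^2\ge2\lambda\tr A-\lambda^2d\ge\frac{n^2}d-C\beta .
\end{equation}

For the second, let $\Gamma$ minimize $\tr\Gamma+3\tr(G-\Gamma)_+$ over diagonal matrices $\Gamma\succeq I$. The subgradient condition provides a matrix $Y$ with
\[
 0\preceq Y\preceq3I,\qquad \tr(G-\Gamma)Y=3\tr(G-\Gamma)_+,\qquad Y_{jj}\le1,
\]
and with $Y_{jj}=1$ whenever $\Gamma_j>1$. Raising the diagonal entries of $Y$ to $1$ gives a correlation matrix $X_1$ such that
\[
 \norm{X_1}\le4,\qquad \tr GX_1=\tr\Gamma+3\tr(G-\Gamma)_+ .
\]
The mixture $(1-t)X_0+tX_1$ has norm at most $1+5t$. Hence \eqref{eq:assumption}, \eqref{eq:test} and \eqref{eq:X0} imply $\tr GX_1\le n^2/d+C\beta$. Moreover,
\[
 \tr(W_\Gamma)_+=\tr\bigl(\Gamma^{-1/2}(G-\Gamma)\Gamma^{-1/2}\bigr)_+\le\tr(G-\Gamma)_+,
\]
and $3\tr(W_\Gamma)_+\ge\lambda^2\tr W_\Gamma+\norm{W_\Gamma}_1$ because $1\le\lambda^2\le2$. Comparing with \eqref{eq:accounting}, we obtain
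\begin{equation}\label{eq:stability}
 \sum_j\frac{(\Gamma_j-\lambda)^2}{\Gamma_j}+\norm{W_\Gamma}_1\le C\beta .
\end{equation}

We truncate $\Gamma$ to make it uniformly close to $I$. Put $\delta_j=1-\Gamma_j^{-1}$. If $\delta_j\ge2c$, then $(\Gamma_j-\lambda)/\Gamma_j\ge\delta_j-c\ge\delta_j/2$. Thus \eqref{eq:stability} gives $\sum_{\delta_j\ge2c}\delta_j^2\le C\beta$. For $2c\le\tau\le1$, let $\Lambda(\tau)$ be obtained from $\Gamma$ by replacing $\Gamma_j$ with $1$ whenever $\delta_j>\tau$, and put $\omega(\tau)=\|W_{\Lambda(\tau)}\|_1$.

The number $\norm{W_\Lambda}_1$ is the trace-norm distance from $\sum_j\Lambda_j^{-1}u_ju_j^*$ to the projection onto the span of the $u_j$. Therefore $\omega(\tau)\le C\beta+\sum_{\delta_j>\tau}\delta_j$, and
\begin{equation}\label{eq:omega}
 \omega(\tau)\le\frac{C\beta}\tau,\qquad \int_{2c}^1\omega(\tau)\,d\tau\le C\beta .
\end{equation}
Each eigenvalue of $\Lambda(\tau)^{-1/2}G\Lambda(\tau)^{-1/2}$ is at least $1-\tau$ times the corresponding eigenvalue of $G$. Since $(1-a/10)(1+a/2)\ge1+a/4$, the first bound in \eqref{eq:omega}, with $\tau=a/10$, shows that
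\begin{equation}\label{eq:count}
 G\text{ has at most $C\beta$ eigenvalues exceeding }1+a/2 .
\end{equation}
By the second bound, there is $\tau\in[2c,\sqrt c\,]$ with
\begin{equation}\label{eq:scale}
 \tau\,\omega(\tau)\le\frac{C\beta}{\log(1/c)} .
\end{equation}
We fix this $\tau$ and write $\Lambda=\Lambda(\tau)$, $\omega=\omega(\tau)$, $W=W_\Lambda$, $P=P_\Lambda$ and $Q=I-P$. Note that $1-\Lambda_j^{-1}\le\tau$ and $1\le\Lambda_j\le1+2\tau\le2$. Since $\lambda^2-1\le2\tau$, inequality \eqref{eq:accounting} gives
\begin{equation}\label{eq:baseline}
 \tr\Lambda+\tr W\ge\frac{n^2}d-2\tau\omega .
\end{equation}

\subsection*{The cost of rounding}

Set
\[
 H:=G-\Lambda=\Lambda^{1/2}(W-Q)\Lambda^{1/2},\qquad w_j:=|W|_{jj}.
\]
Then $\sum_jw_j=\omega$ and $Q_{jj}=1-\Lambda_j^{-1}+W_{jj}\le\tau+w_j$. Split the indices into $J=\{j:w_j\le\tau\}$ and its complement $B$. We have
\begin{equation}\label{eq:split}
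 Q_{jj}\le2\tau\quad(j\in J),\qquad \tau|B|\le\omega,\qquad \tr(Q1_B)\le2\omega .
\end{equation}

Let $r$ be the largest power of two with $16r\tau\le\eta_0$, so that $1/r\le C\tau$. Lemma~\ref{lem:discrepancy}(b), applied to the vectors $Qe_j$ with $j\in J$, partitions $J$ into $r$ sets $T$ with
\[
 \norm{r\,Q1_TQ-Q1_JQ}\le\frac14 .
\]
For small $c$, each $T$ satisfies the hypothesis of \eqref{eq:zeroing}. Let $\Pi\preceq Q$ be the spectral projection of $Q1_JQ$ for $[1/2,1]$, and put $f_j=\Lambda_j^{1/2}\Pi e_j$ for $j\in J$. Then $\norm{f_j}^2\le4\tau$ and $\sum_{j\in T}f_jf_j^*\succeq\Pi/(4r)$. Hence each $T$ also satisfies \eqref{eq:reserve}.

If $\Delta$ is supported on $J$ and $\sum_j\Delta_jf_j=0$, then
\begin{equation}\label{eq:cost}
 \Delta^*H\Delta\ge-\Delta^*R\Delta,\qquad\text{where }R:=\Lambda^{1/2}(|W|+Q-\Pi)\Lambda^{1/2}.
\end{equation}
For $j\in J$ we have $R_{jj}\le6\tau$. On the range of $Q-\Pi$, the operator $Q1_JQ$ is dominated by $Q-Q1_JQ=Q1_BQ$. So \eqref{eq:split} gives $\tr((Q-\Pi)1_J)\le2\omega$, and $\sum_{j\in J}R_{jj}\le6\omega$. Define $p_j=C_0R_{jj}$ for $j\in J$ and $p_j=2\tau$ for $j\in B$. Then
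\begin{equation}\label{eq:penalty}
 0\le p_j\le C\tau,\qquad \sum_jp_j\le C\omega .
\end{equation}

For any $y\in\DD^n$, choose independent random points of $\TT$ with means $y_j$. Since $G$ has unit diagonal, averaging over them shows that
\[
 M\ge y^*Gy+\sum_j(1-|y_j|^2)
 =\tr\Lambda+y^*Hy-\sum_j(\Lambda_j-1)(1-|y_j|^2).
\]
Let $x\in\DD^n$ vanish on one of the sets $T$. Apply Proposition~\ref{prop:rounding} to its restriction to $J$, with the matrix $R_J$, and average the last inequality over $y=x\pm\Delta$. By \eqref{eq:cost},
\[
 M\ge\tr\Lambda+x^*Hx-\sum_jp_j(1-|x_j|^2).
\]
Let $H_{(T)}$ be the principal submatrix of $H+\diag(p)$ on the complement of $T$. Maximizing over $x$ gives
\begin{equation}\label{eq:reduced}
 M\ge\tr\Lambda-\sum_jp_j+\Phi(H_{(T)}).
\end{equation}

Write $\E$ for the average over the $r$ sets $T$. By \eqref{eq:zeroing}, the matrix $\bar P:=\E P_{(T)}$ satisfies $(1-2/r)P\preceq\bar P\preceq P$. The matrix $\Lambda^{-1/2}P_{(T)}\Lambda^{-1/2}$ lies between $0$ and $I$, and its rows and columns indexed by $T$ vanish. Testing $H_{(T)}$ against it, we obtain
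\[
 \E\tr(H_{(T)})_+-\sum_jp_j\ge\tr W\bar P-\sum_jp_j\Bigl(1-\frac{\bar P_{jj}}{\Lambda_j}\Bigr).
\]
Here $\tr W\bar P\ge\tr W-2\omega/r$, while
\[
 1-\frac{\bar P_{jj}}{\Lambda_j}\le\tau+\frac2r+Q_{jj}\le C\tau+w_j .
\]
By \eqref{eq:penalty}, it follows that $\E\tr(H_{(T)})_+-\sum_jp_j\ge\tr W-C\tau\omega$. Combining this with \eqref{eq:assumption}, \eqref{eq:baseline} and \eqref{eq:reduced}, we arrive at
\begin{equation}\label{eq:loss}
 \E\bigl[\Phi(H_{(T)})-\tr(H_{(T)})_+\bigr]\le C\tau\omega .
\end{equation}

\subsection*{The gain from the large eigenvalues}

The matrix $H_{(T)}$ differs from $G_{T^c}-I$ by a diagonal matrix of norm at most $C\tau$. For small $c$ this is at most $a/2$. Hence $H_{(T)}$ satisfies the hypotheses of Lemma~\ref{lem:polydisc}(b). By interlacing and \eqref{eq:count}, it has at most $C\beta$ eigenvalues exceeding $a$. Furthermore,
\[
 \tr(H_{(T)}-2aI)_+\ge\tr\bigl(G_{T^c}-(1+3a)I\bigr)_+
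 =\tr\Bigl(\sum_{j\notin T}u_ju_j^*-(1+3a)I\Bigr)_+ .
\]
The average of $\sum_{j\notin T}u_ju_j^*$ is at least $(1-1/r)\sum_ju_ju_j^*$, and $(1-1/r)(1+4a)\ge1+3a$ for small $c$. The trace of the positive part is convex and monotone, and $4a=t$. Therefore
\[
 \E\tr(H_{(T)}-2aI)_+\ge\Bigl(1-\frac1r\Bigr)\beta\ge\frac\beta2 .
\]
Lemma~\ref{lem:polydisc}(b) now gives, for every $0<s\le1$,
\[
 \E\bigl[\Phi(H_{(T)})-\tr(H_{(T)})_+\bigr]\ge\frac s{17}\Bigl(\frac a2-Cs\Bigr)\beta .
\]
For a small absolute constant $s$, the right-hand side equals $\gamma\beta$, with $\gamma>0$ independent of $c$. By \eqref{eq:scale} and \eqref{eq:loss},
\[
 \gamma\beta\le\frac{C\beta}{\log(1/c)} .
\]
If $c$ is small enough, this forces $\beta=0$. Theorem~\ref{thm:main} is proved.

\section{Consequences for polarization}\label{sec:consequences}

The case $p=1$ determines the complex $\ell_p$-polarization constants for all $1\le p\le2$.

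\begin{corollary}
Let $d\le n\le(1+c)d$ and $1\le p\le2$. Then
\[
 \min_{u_1,\ldots,u_n}\ \max_{\norm v=1}\ \sum_{j=1}^n|\ip v{u_j}|^p=\frac n{d^{p/2}},
\]
where the minimum is over unit vectors in $\CC^d$. The minimizers are exactly the tight frames.
\end{corollary}

\begin{proof}
For a tight frame, the quadratic mean of the numbers $|\ip v{u_j}|$ is $d^{-1/2}$ for every unit vector $v$. Their $p$-th power mean is therefore at most $d^{-1/2}$. For any system, \eqref{eq:polarization} and Theorem~\ref{thm:main} give a unit vector $v$ for which their arithmetic mean is at least $d^{-1/2}$, with strict inequality unless the frame is tight. The $p$-th power mean is no smaller.
\end{proof}

Ball's complex plank theorem \cite{Ball} provides, for any $n$ unit vectors, a unit vector $v$ with $|\ip v{u_j}|\ge n^{-1/2}$ for all $j$. When the Gram matrix has small norm, Theorem~\ref{thm:toroidal} replaces $n$ by the dimension and makes all the moduli equal. Tight frames show that the resulting bound is optimal.

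\begin{corollary}
Let $u_1,\ldots,u_n\in\CC^d$ be unit vectors with $\sum_ju_ju_j^*\preceq(1+c_1)I$. There is a unit vector $v$ such that
\[
 |\ip v{u_1}|=\cdots=|\ip v{u_n}|\ge\frac1{\sqrt d}.
\]
\end{corollary}

\begin{proof}
Let $U$ be the matrix with columns $u_j$. By Theorem~\ref{thm:toroidal}, $U^*U=\E\,zz^*$ for a finitely supported random $z\in\TT^n$. Every value of $z$ lies in the range of $U^*$, so $z=U^*v_z$ with $v_z$ in the span of the $u_j$. Then $U^*(\E\,v_zv_z^*)U=U^*U$, which means that $\E\,v_zv_z^*$ is the projection onto that span. Hence $\norm{v_z}^2\le d$ for some $z$, and we take $v=v_z/\norm{v_z}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
G.~Ambrus and S.~Nietert, Polarization, sign sequences and isotropic vector systems, \emph{Pacific J. Math.} \textbf{303} (2019), 385--399.

\bibitem{Ball}
K.~M.~Ball, The complex plank problem, \emph{Bull. London Math. Soc.} \textbf{33} (2001), 433--442.

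\bibitem{BP}
K.~M.~Ball and M.~Prodromou, A sharp combinatorial version of Vaaler's theorem, \emph{Bull. London Math. Soc.} \textbf{41} (2009), 853--858.

\bibitem{BL}
H.~J.~Brascamp and E.~H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} \textbf{22} (1976), 366--389.

\bibitem{BFGK}
M.~Brugger, M.~Fiedler, B.~Gonz\'alez Merino and A.~Kirschbaum, Additive colourful Carath\'eodory type results with an application to radii, \emph{Linear Algebra Appl.} \textbf{554} (2018), 342--357.

\bibitem{Girard}
M.~Girard, D.~Leung, J.~Levick, C.-K.~Li, V.~Paulsen, Y.~T.~Poon and J.~Watrous, On the mixed-unitary rank of quantum channels, arXiv:2003.14405.

\bibitem{GFL}
S.~Guo, E.~X.~Fang and J.~Lu, Vector balancing via directional total variation, arXiv:2609.11189.

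\bibitem{Harris}
S.~J.~Harris, R.~H.~Levene, V.~I.~Paulsen, S.~Plosker and M.~Rahaman, Schur multipliers and mixed unitary maps, arXiv:1807.06491.

\bibitem{JTY}
O.~Janzer, I.~Tomon and F.~Yip, Tight bounds for positive discrepancy via eigenvalues, arXiv:2609.37961.

\bibitem{JLP}
Z.~Jiang, J.~Lim and S.~Parvatikar, Unbalancing unit vectors, arXiv:2609.31389.

\bibitem{KL}
S.~R.~Karingula and S.~Lovett, An elementary proof of the Koml\'os conjecture, arXiv:2609.20979.

\bibitem{Kribs}
D.~W.~Kribs, J.~Levick, R.~Pereira and M.~Rahaman, Operator algebra generalization of a theorem of Watrous and mixed unitary quantum channels, arXiv:2306.04077.

\bibitem{KLS}
R.~Kyng, K.~Luh and Z.~Song, Four deviations suffice for rank 1 matrices, \emph{Adv. Math.} \textbf{375} (2020), 107366.

\bibitem{MSS}
A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem, \emph{Ann. of Math.} \textbf{182} (2015), 327--350.

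\bibitem{Nash}
J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} \textbf{60} (1954), 383--396.

\bibitem{NOU}
S.~Nitzan, A.~Olevskii and A.~Ulanovskii, Exponential frames on unbounded sets, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 109--118.

\bibitem{Pinasco}
D.~Pinasco, Large signed sums of unit vectors: the first linearly dependent case, arXiv:2609.21101.

\end{thebibliography}

\end{document}
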